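# Deformations of cyclically graded Fukaya categories of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $A_\infty$ deformations of partially wrapped Fukaya categories of orbifold surfaces graded by $\mathbb Z$ or $\mathbb Z/2N$, with orbifold points of arbitrary order, in characteristic different from $2$. Under a condition on one boundary component, which may be fully wrapped, we construct an explicit semi-universal family. Its fibres are Fukaya categories of orbifold compactifications whenever the orders involved are prime to the characteristic. Orbifold points of every order arise in this way, and they deform further to points of lower order. We also prove that deformations are unobstructed whenever there is a boundary stop.

## 1. Introduction

Adding a divisor to an exact symplectic manifold deforms its Fukaya category [Se]. One may ask whether every deformation has such an origin. An answer requires computing Hochschild cohomology, integrating its classes to an algebraic family, making sense of curved fibres, and recognizing these fibres geometrically.

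Barmeier, Schroll and Wang [BSW] carried this out for $\mathbb Z$-graded surfaces with at least one boundary stop, in characteristic $0$. In their setting a deformation replaces boundary components by smooth points or by orbifold points of order $2$, and these points admit no further deformation.

In this paper we extend their theorem to all even cyclic gradings, where both features change: points of every order appear, and orbifold points themselves deform. We also allow positive characteristic and surfaces without stops.

### 1.1. Main results

Let $\Bbbk$ be algebraically closed with $\operatorname{char}\Bbbk\ne2$. Let $G=\mathbb Z/2N$ with $N\ge0$, so that $G=\mathbb Z$ for $N=0$. Let $\mathbf S$ be a $G$-graded orbifold surface with stops (Section 2) whose orbifold points have orders invertible in $\Bbbk$. We exclude discs with at most one stop and at most one orbifold point.

We call the boundary components and the orbifold points the *sites* of $\mathbf S$. A site $x$ has a winding number $w_x\in G$. Put $M_x=\{m\ge1\mid mw_x=2\text{ in }G\}$ and define a vector space $V_x$ as follows.

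| site $x$ | $V_x$ |
|---|---|
| exactly one boundary stop, and $w_x=1$ | $\Bbbk$ |
| any other component with boundary stops | $0$ |
| component without stops | polynomials $\sum_{m\in M_x}t_mq^m$ |
| full boundary stop | power series $\sum_{m\in M_x}t_mz^m$ |
| orbifold point of order $n$ | polynomials $\sum_{m\in M_x,\ m<n}t_mz^m$ |

Let $V=\bigoplus_xV_x$. If $G=\mathbb Z/2$, the identity is a Hochschild class of degree $2$ and we put $V^+=V\oplus\Bbbk$. Otherwise $V^+=V$.

An *anchor* is a boundary component $x$ with $V_x=0$ such that either $x$ has boundary stops, or $x$ has no stops and $\mathbf S$ has no full boundary stops.

#### Hochschild cohomology

**Theorem 1.1** (Theorem 4.3 and Proposition 6.2). *If $\mathbf S$ has a boundary stop or an anchor, then $\mathrm{HH}^2(\mathcal W(\mathbf S))\simeq V^+$.*

#### Deformations and compactifications

Let $\lambda\in V$ and $\lambda_x\neq0$. Put $n_x(\lambda)=2$ in the first row of the table. In the last three rows let $n_x(\lambda)$ be the lowest exponent in $\lambda_x$. The surface $\mathbf S_\lambda$ is obtained by replacing each site with $\lambda_x\ne0$ by a point of order $n_x(\lambda)$, where order $1$ means a smooth point. We call $\lambda$ *tame* if these orders are invertible in $\Bbbk$. This is automatic if $\operatorname{char}\Bbbk=0$ or $G=\mathbb Z$.

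**Theorem 1.2** (Theorems 6.1 and 6.3). *Suppose that $\mathbf S$ has an anchor. There is an explicit algebraic family of curved deformations of $\mathcal W(\mathbf S)$ over $V^+$, with pretriangulated fibres $\mathcal W_\lambda$ for $\lambda\in V$, such that:*

1. *The family is semi-universal at $0$. Its Kodaira–Spencer map is bijective, and every deformation over an Artin local $\Bbbk$-algebra is pulled back from it.*
2. *For tame $\lambda$ there is an equivalence $\mathcal W_\lambda\simeq\mathcal W(\mathbf S_\lambda)$.*
3. *The family is versal at every tame $\lambda$. If moreover $\lambda_x\neq0$ for all $x$ with $V_x\ne0$, and each $n_x(\lambda)$ is as small as possible, then $\mathrm{HH}^2(\mathcal W_\lambda)$ consists of multiples of the identity. In particular it vanishes if $G\ne\mathbb Z/2$.*

For example, an unstopped component of winding number $3$ cannot be deformed when $G=\mathbb Z$. For $G=\mathbb Z/10$ it deforms to points of order $4,14,24,\dots$, and the point of order $14$ deforms to the point of order $4$. For $G=\mathbb Z/2$ and $w_x=0$ every order occurs.

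For $G=\mathbb Z$, formula (2.1) shows that a surface without full stops has an anchor unless it compactifies to a torus or a pillowcase. The theorem therefore covers all other fully wrapped $\mathbb Z$-graded surfaces.

#### The last stop

**Theorem 1.3** (Theorem 7.1). *If $\mathbf S$ has a boundary stop, the deformations of $\mathcal W(\mathbf S)$ are unobstructed. Suppose in addition that no component with boundary stops is an anchor, and that the genus plus the number of sites with $w_x\ne2$ is at least $4$. Then there is still an explicit algebraic semi-universal family over $V^+$.*

In this last family we identify the tame fibres only over the hyperplane where a chosen stop survives. Surfaces with neither a boundary stop nor an anchor are not treated.

### 1.2. Earlier work

For $G=\mathbb Z$, characteristic $0$ and an anchor with boundary stops, Theorem 1.2 gives the family of [BSW, Theorem 6.1]. The proof there is carried out under this assumption on the stops, the remaining case being referred to a section on pillowcases.

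Bocklandt and van de Kreeke [BK] classify the formal deformations of fully wrapped $\mathbb Z/2$-graded categories, for arc collections without loops or two-cycles. The idea that the $m$th power of the loop around a puncture creates a point of order $m$ appears in their work, following Seidel and Efimov. Their surfaces have no anchor, so their theorem and ours cover disjoint cases.

The Hochschild cohomology of graded gentle and skew-gentle algebras is computed in [O, BSSWW]. This contains Theorem 4.3 for $G=\mathbb Z$. Transferred $L_\infty$ structures for skew-gentle algebras are studied in [LLM].

Our proof writes a generator as a triangular gluing of small categories, each equipped with a module. Such gluings and their Hochschild complexes are classical [Ha, Ke, KL]. The point here is that Hochschild cohomology relative to the module is additive.

## 2. Partially wrapped Fukaya categories of surfaces

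All spaces and categories are $G$-graded. Signs depend only on parities, which are well defined. We write $\operatorname{Perf}$ for the idempotent completion of the category of twisted complexes.

### 2.1. Graded orbifold surfaces

A *$G$-graded orbifold surface with stops* $\mathbf S=(S,\Sigma,\eta)$ consists of the following.

- A compact connected oriented surface $S$ with nonempty boundary and finitely many interior orbifold points.
- A subset $\Sigma\subsetneq\partial S$ consisting of finitely many points (*boundary stops*) and whole components (*full boundary stops*).
- A class $\eta\in H^1(\mathbb P(TS^\circ);G)$ with value $1$ on the fibre, where $S^\circ$ is the complement of the orbifold points.

For $G=\mathbb Z$ the class $\eta$ is a line field. We normalize winding numbers as in [BSW], so that a smooth point has winding number $2$. At an orbifold point $x$ of order $n$ we require $nw_x=2$. The Poincaré–Hopf formula reads
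$$\sum_x(2-w_x)=4-4g.\tag{2.1}$$

A *dissection* is a finite set of disjoint graded arcs in $S^\circ$ with endpoints on $\partial S\setminus\Sigma$, subject to a condition on the complementary faces. Each face must be a disc containing at most one boundary stop or one orbifold point, or an annulus around a full stop.

For smooth $S$, Haiden, Katzarkov and Kontsevich [HKK, §3] attach to a dissection an $A_\infty$ category whose objects are the arcs. The identities and the boundary paths in $\partial S\setminus\Sigma$ between endpoints form a basis of the morphisms. Up to sign, $\mu^2$ is concatenation. Each immersed polygon with consecutive boundary paths $a_1,\dots,a_n$ contributes
$$\mu^n(ba_n,\dots,a_1)=b,\qquad\mu^n(a_n,\dots,a_1b)=\pm b,\tag{2.2}$$
where $b$ is an identity or a path for which the concatenation is defined. We allow $n=2$, in which case the two sides become isomorphic.

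For an orbifold, lift the dissection to a smooth finite Galois cover, whose group may be taken to be $\prod_x\mathbb Z/n_x$. The grading extends to the cover because $n_xw_x=2$. The group permutes the lifted arcs freely, and we take the orbit category. Its objects and morphisms are the arcs and boundary paths of $S$, and its operations do not depend on the cover. We define $\mathcal W(\mathbf S)$ to be $\operatorname{Perf}$ of this category. For points of order $2$ this is the construction of [AP, BSW24]; see also [OZ] for orbit categories of branched covers.

Suppose that $\mathbf S$ is obtained from $\bar{\mathbf S}$ by removing a boundary stop, and let $D$ be the arc cutting off this stop. Up to idempotent completion,
$$\mathcal W(\mathbf S)=\mathcal W(\bar{\mathbf S})/\langle D\rangle\tag{2.3}$$
by the localization theorem of [HKK, §3], applied on the cover. We use (2.3) as the definition for an anchor without stops.

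### 2.2. The standard dissection

Fix a component $\partial_0$ with $s_0\ge1$ boundary stops and winding number $w_0$, and an interval $I$ of $\partial_0\setminus\Sigma$. We use the dissection of [BSW, Fig. 1], with small changes in types II and VI. It consists of groups of arcs whose endpoints on $I$ lie in disjoint consecutive subintervals. There is one group for each handle, each site other than $\partial_0$, and each further interval of $\partial_0\setminus\Sigma$. The last kind come at the end of $I$.

Let $\mathcal A$ be the resulting category. Let $D$ cut off the stop at the start of $I$, and put $F=\operatorname{Hom}(D,-)$. Then $F(X)$ has a basis indexed by the endpoints of $X$ on $I$.

Polygons with a side on $D$ do not contribute to the module $F$. By (2.2), such a contribution would require a path that arrives at $D$ and continues beyond it, but paths arrive at $D$ only just before the stop. The only other polygons are the $n$-gons over the orbifold points.

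We use the following form of the Yoneda lemma.

**(Y)** Let $u$ be a cocycle in a module over an $A_\infty$ algebra. If $a\mapsto\mu^2(a,u)$ is bijective, then the module is isomorphic to a shift of the free module of rank one.

Shifts are harmless, since they amount to regrading arcs. The groups of arcs give the following pairs $(\mathcal C,F)$, which we call *blocks*. Here $w$ is the winding number of the site.

- **I. A handle.** There are arrows $a,c\colon1\to2$ and $b\colon2\to1$ with $ab=bc=0$. The module $F$ has basis $u,au,bau,cbau$, and $cu=0$.
- **II. An orbifold point of order $n$.** One arc encloses the point. Its endomorphisms are $\Bbbk1\oplus\Bbbk p$, with $|p|=1-w$ and $\mu^n(p,\dots,p)=\pm1$. The module $F$ is free of rank one by (Y).
- **III. A component with $s$ boundary stops.** There are arrows $p_j\colon X_{j-1}\to X_j$ of degree $0$ for $1\le j\le s$, and $q\colon X_0\to X_s$ of degree $w$. We have $F(X_j)=\Bbbk$, with $p_j$ acting by $1$ and $q$ by $0$.
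- **IV. A full stop.** The algebra is $\Bbbk[p]/(p^2)$ with $|p|=1-w$, and $F$ is free of rank one.
- **V. A component without stops.** The algebra is $\Bbbk[q]$ with $|q|=w$, and $F=\Bbbk[q]/(q)$.
- **VI. A further interval of $\partial_0$.** Here $\mathcal C=\Bbbk$ and $F=\Bbbk$.

Order the blocks along $I$ and let $X$ lie in an earlier block than $Y$. Then $\mathcal A(Y,X)=0$. The space $\mathcal A(X,Y)$ has one basis path for each pair of endpoints on $I$, and these paths act on $F$ by matrix units. Hence
$$F^1\colon\mathcal A(X,Y)\longrightarrow\operatorname{Hom}_\Bbbk(FX,FY)\quad\text{is bijective.}\tag{2.4}$$

## 3. Families, gluing and Hochschild complexes

### 3.1. Families

Let $B$ be an Artin local $\Bbbk$-algebra with maximal ideal $\mathfrak m_B$. A *deformation* of $\mathcal A$ over $B$ is a curved $A_\infty$ structure on $\mathcal A\otimes B$ reducing to the given one. Isomorphisms are curved $A_\infty$ morphisms reducing to the identity. Restriction identifies the Hochschild complexes of $\operatorname{Perf}\mathcal A$ and $\mathcal A$, with their higher structure [Ke]. As in [BSW], we therefore study deformations of a generator.

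An *algebraic family* over a vector space $U$ is a curved $A_\infty$ structure $\mu_\lambda$ whose structure constants are polynomial in $\lambda\in U$. Differentiation gives the Kodaira–Spencer map $\mathrm{KS}\colon U\to\mathrm{HH}^2$. The family is *versal* at a point if this map is onto there, and *semi-universal* if it is bijective. The following standard lemma justifies the terms.

**Lemma 3.1.** *Let the family be versal at $0$ and let $B'\to B$ be surjective. Suppose that a deformation $\mu'$ over $B'$ reduces, up to isomorphism, to $\mu_\lambda$ with $\lambda\in U\otimes\mathfrak m_B$. Then $\mu'\simeq\mu_{\lambda'}$ for a lift $\lambda'$ of $\lambda$. In particular every deformation is pulled back from the family, and deformations are unobstructed.*

*Proof.* By induction we may assume that the kernel $J$ satisfies $\mathfrak m_{B'}J=0$. Lift the components of the isomorphism arbitrarily and transport $\mu'$, so that it reduces to $\mu_\lambda$. For any lift $\lambda''$, the difference $\mu'-\mu_{\lambda''}$ is a $2$-cocycle with coefficients in $J$. Write it as $\mathrm{KS}(v)+\delta\psi$ with $v\in U\otimes J$. Then $\mathrm{id}\pm\psi$ identifies $\mu'$ with $\mu_{\lambda''+v}$. ∎

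### 3.2. Gluing

Let $(\mathcal C_i,F_i)$, $1\le i\le r$, be $A_\infty$ categories with $A_\infty$ functors to finite-dimensional complexes. We allow $\mathcal C_i$ to be curved. The *gluing* $\mathcal C_1\natural\cdots\natural\mathcal C_r$ contains the $\mathcal C_i$ as full subcategories. For $X\in\mathcal C_i$ and $Y\in\mathcal C_j$ with $i<j$ we put
$$\operatorname{Hom}(X,Y)=\operatorname{Hom}_\Bbbk(F_iX,F_jY),\qquad\operatorname{Hom}(Y,X)=0.$$

Call a composable sequence *mixed* if its objects do not all lie in one block. Let $f,f'$ be morphisms between different blocks. With the signs of a dg category, the nonzero operations on mixed sequences are the differential of $f$, the composition of $f'$ and $f$, and
$$(x_m,\dots,x_1,f)\mapsto F_j(x_m,\dots,x_1)\circ f,\qquad(f,y_m,\dots,y_1)\mapsto f\circ F_i(y_m,\dots,y_1).$$
The $A_\infty$ relations follow from the functor equations of the $F_i$ and associativity of composition.

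The $F_i$ extend to a functor $F$ on the gluing. It is the identity on morphisms between different blocks and vanishes on longer mixed sequences. Using $F$, the gluing can be formed one block at a time.

**Lemma 3.2.** *Assume all categories are uncurved.*

1. *Let $\mathcal B$ be divided into ordered blocks $\mathcal B_i$ with no morphisms from later to earlier blocks. Let $F'$ be a functor to finite-dimensional complexes satisfying (2.4). Then $(\mathcal B,F')$ is isomorphic to the gluing of the $(\mathcal B_i,F'|_{\mathcal B_i})$.*
2. *Let $\Theta\colon\mathcal C_i'\to\mathcal C_i$ be a quasi-equivalence and let $F_i'\simeq F_i\Theta$ be an isomorphism of modules. Replacing $(\mathcal C_i,F_i)$ by $(\mathcal C_i',F_i')$ changes the gluing by a quasi-equivalence compatible with $F$.*

*Proof.* (1) Define $H$ from $\mathcal B$ to the gluing as the identity functor on each block, and by the components of $F'$ on mixed sequences. Then $FH=F'$. The functor equation for $H$ is trivial within a block. On mixed sequences it is the functor equation for $F'$. By (2.4), $H^1$ is bijective.

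(2) If $F_i'=F_i\Theta$, extend $\Theta$ by the identity on all other morphisms. It remains to treat $\Theta=\mathrm{id}$. Extend the components of the module isomorphism by the identity on the other blocks and by zero on mixed sequences. Transporting $F$ along these components gives a module $F'$ on the gluing that restricts to $F_i'$ and satisfies (2.4). Now apply (1). ∎

In particular, $\mathcal A$ is the gluing of its blocks.

### 3.3. The relative Hochschild complex

We use normalized cochains. For a pair $(\mathcal C,F)$, let
$$R=C^\bullet(\mathcal C,\operatorname{Hom}_\Bbbk(F,F))$$
be the dg algebra of endomorphisms of the module $F$. Inserting a cochain into $F$ gives a chain map $\rho\colon C^\bullet(\mathcal C)\to R$. Let $C^\bullet(\mathcal C,F)$ be its cocone, with cohomology $H^\bullet(\mathcal C,F)$. A first-order deformation of the pair defines a class in $H^2(\mathcal C,F)$, which maps to the class of the deformation of $\mathcal C$.

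**Lemma 3.3.** *For a gluing $\mathcal C$, the map $\rho$ is bijective on the subcomplexes of cochains supported on mixed sequences. Consequently restriction gives*
$$H^\bullet(\mathcal C,F)\simeq\bigoplus_iH^\bullet(\mathcal C_i,F_i).$$

*Proof.* Such a cochain $\phi$ takes values in morphisms between different blocks. Only the linear term of $F$ is nonzero on a sequence containing such a morphism, so $\rho(\phi)=\phi$. Restriction of relative complexes is surjective, and its kernel is the cocone of this bijection. ∎

Now consider two blocks. Let $\tau\in R^1$ be the cochain that is the identity on morphisms from $\mathcal C_1$ to $\mathcal C_2$ and zero on all other sequences.

**Lemma 3.4.** *Let $\varepsilon_i\in R_i$ satisfy $\delta\varepsilon_i=c_i\cdot1$ with $c_i\in\Bbbk$. Then*
$$\varepsilon=\varepsilon_2\tau\varepsilon_1-c_2\varepsilon_1-c_1\varepsilon_2$$
*has degree $|\varepsilon_1|+|\varepsilon_2|+1$ and satisfies $\delta\varepsilon=-c_1c_2\cdot1$.*

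*Assume that the blocks are uncurved. If the inclusions $\langle1,\varepsilon_i\rangle\subset R_i$ are quasi-isomorphisms, so is $\langle1,\varepsilon\rangle\subset R$. If instead $R_2\simeq\Bbbk$ and $H^\bullet(R_1)$ is finite-dimensional, then $R\simeq\Bbbk$.*

*Proof.* We have $\delta x=\delta_0x+\tau x-(-1)^{|x|}x\tau$. Here $\delta_0$ is a derivation that restricts to the differential of each $R_i$, and $\delta_0\tau=0$ by the functor equation. Thus
$$\delta\varepsilon_1=c_11_1+\tau\varepsilon_1,\qquad\delta\varepsilon_2=c_21_2-(-1)^{|\varepsilon_2|}\varepsilon_2\tau,$$
$$\delta(\varepsilon_2\tau\varepsilon_1)=c_2\tau\varepsilon_1-(-1)^{|\varepsilon_2|}c_1\varepsilon_2\tau.$$
This gives the first assertion.

The complex $R_i$ is dual to the bar complex computing $F_i^*\otimes^L_{\mathcal C_i}F_i$. The mixed part of $R$ is, up to shift, dual to the tensor product of these two bar complexes. Their cohomology is finite-dimensional, so $x\otimes y\mapsto x\tau y$ is a quasi-isomorphism from $(R_2\otimes R_1)[-1]$ to the mixed part. Hence $R$ is quasi-isomorphic to the cocone of $R_1\oplus R_2\to R_2\otimes R_1$. This proves the last assertion.

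For the remaining one, $R$ is quasi-isomorphic to the span of
$$1_1,\ 1_2,\ \varepsilon_1,\ \varepsilon_2,\ \tau,\ \tau\varepsilon_1,\ \varepsilon_2\tau,\ \varepsilon_2\tau\varepsilon_1.$$
Modulo $\langle1,\varepsilon\rangle$, the differential pairs $1_1,\varepsilon_1,\varepsilon_2$ with $\tau,\tau\varepsilon_1,\varepsilon_2\tau$. So the quotient is acyclic. ∎

## 4. Hochschild cohomology

### 4.1. The algebras $\Lambda_W$

Let $z$ have degree $w$ and let $W\in z\Bbbk[[z]]$ have degree $2$. If $w$ is odd, $W$ contains only even powers of $z$. Let $\Lambda_W=\Bbbk1\oplus\Bbbk p$, with $|p|=1-w$, be the strictly unital $A_\infty$ algebra in which $\mu^m(p,\dots,p)$ is, up to sign, the coefficient of $z^m$ in $W$. We always equip it with its free module of rank one.

This algebra is Koszul dual to the curved algebra $(\Bbbk[[z]],W)$, with $z$ dual to the shift of $p$; see [Po]. Writing multilinear maps in $p$ as power series in $z$ gives the following dictionary. Its first entry fixes the signs.

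- **(a)** A strictly unital $A_\infty$ morphism from $\Lambda_W$ to a dg algebra is a series $\Psi=\sum_{m\ge1}\psi_mz^m$ of degree $1$ with $d\Psi+\Psi^2=W(z)$. The image of $p$ is $\pm\psi_1$.
- **(b)** A continuous graded automorphism of $\Bbbk[[z]]$ taking $W_1$ to $W_2$ gives an $A_\infty$ isomorphism between $\Lambda_{W_1}$ and $\Lambda_{W_2}$.
- **(c)** The Hochschild complex is $\Bbbk[[z]]\oplus\Bbbk[[z]]\partial_z$. The differential is $\delta f=\pm[f,z]\partial_z$ on functions and $\delta\xi=\pm\xi(W)$ on derivations.

**Lemma 4.1.** *If $W$ has order $n$ and $n$ is invertible in $\Bbbk$, then $\Lambda_W\simeq\Lambda_{z^n}$, compatibly with the modules.*

*Proof.* Write $W=cz^nh$ with $h(0)=1$. The series $h$ and $h^{1/n}$ have degree $0$. Apply (b) to $z\mapsto c^{1/n}zh^{1/n}$, and then apply (Y). ∎

Thus the blocks of types II and IV are $\Lambda_{z^n}$ and $\Lambda_0$.

### 4.2. The blocks

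**Proposition 4.2.** *The relative cohomology $H^\bullet(\mathcal C,F)$ of the blocks is as follows.*

- *Type I: two-dimensional, in degree $1$.*
- *Type III: a class $q\partial_q$ of degree $1$ and, if $s=1$, a class $q\partial_{p_1}$ of degree $1+w$.*
- *Type V: classes $q^m$ $(m\ge1)$ of degree $mw$ and $q^{m+1}\partial_q$ $(m\ge0)$ of degree $mw+1$, in both cases for $mw$ even.*
- *Type IV: as in type V, with power series in $z$.*
- *$\Lambda_W$, for $W$ of invertible order $n$: classes $z^m$ of degree $mw$, for $1\le m<n$ and $mw$ even.*
- *Type VI: zero.*

*In type VI, $R=\Bbbk$. In all other cases there is a quasi-isomorphism $\langle1,\varepsilon\rangle\subset R$, where $|\varepsilon|=3$ in type I and $|\varepsilon|=1-w$ otherwise. We have $\delta\varepsilon=0$ unless $W$ has a linear term. The map $\mathrm{HH}^\bullet(\mathcal C)\to H^\bullet(R)$ is onto, except possibly for $\Lambda_W$ with $W\neq0$ and $w$ even.*

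*Proof.* Type VI is clear. In types I, III and V the algebra is quadratic monomial, and we use Bardzell's complex [Ba]. Its cochains are defined on the paths in which consecutive arrows compose to zero.

*Type I.* The complex with coefficients in $\mathcal C$ has dimension $18$. Up to sign, the differential makes the six pairings
$$\begin{aligned}(e_1\mapsto ba)&\to(c\mapsto cba),&(c\mapsto a)&\to(bc\mapsto ba),&(bc\mapsto e_1)&\to(abc\mapsto a),\\(e_2\mapsto cb)&\to(a\mapsto cba),&(a\mapsto c)&\to(ab\mapsto cb),&(ab\mapsto e_2)&\to(abc\mapsto c).\end{aligned}$$
There remain the two idempotents, the three cochains rescaling an arrow, and $abc\mapsto cba$. So $\mathrm{HH}^\bullet$ has dimensions $1,2,1$ in degrees $0,1,3$.

Let $P_1,P_2$ be the indecomposable projectives. The resolution $P_2\to P_1\to P_2\to P_1$ of $F$ shows that $R$ is quasi-isomorphic to
$$F(1)\xrightarrow{c}F(2)\xrightarrow{b}F(1)\xrightarrow{a}F(2).$$
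Its cohomology is spanned by $u$ on the left and $cbau$ on the right. These are the images of $1$ and of $abc\mapsto cba$. The long exact sequence gives the claim.

*Type III.* The complex has one term for the vertices and one for the arrows. The map $\rho$ is bijective on the first and surjective on the second. Its kernel is spanned by $q\mapsto q$ and, if $s=1$, by $p_1\mapsto q$. The cohomology of $R$ is spanned by $1$ and $\varepsilon=(q\mapsto1)$. The latter lifts to the cocycle $q\mapsto p_s\cdots p_1$.

*Type V.* The complex is $\Bbbk[q]\oplus\Bbbk[q]\partial_q$, and $\rho$ takes constant terms. We have $\delta(q^m)=\pm2q^{m+1}\partial_q$ if $mw$ is odd, and $\delta(q^m)=0$ otherwise. Take $\varepsilon=\rho(\partial_q)$.

*The algebras $\Lambda_W$, including type IV.* The Yoneda map $\Lambda_W\to R$ is a quasi-isomorphism. Let $\varepsilon$ be the image of $p$, so that $\delta\varepsilon$ is $\pm$ the linear coefficient of $W$. Evaluation at the unit is an inverse quasi-isomorphism, and it identifies $\rho$ with taking constant terms in (c). The relative complex is therefore
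$$z\Bbbk[[z]]\oplus z\Bbbk[[z]]\partial_z.$$

For $mw$ odd, $z^m$ cancels against $z^{m+1}\partial_z$, as in type V. For $mw$ even, $\delta(z^{m+1}\partial_z)=\pm z^{m+1}W'(z)$. If $W\ne0$, this series has order exactly $m+n$. This gives the stated cohomology.

Finally, $\partial_z$ is a cocycle if $W=0$. It is also a cocycle if $w$ is odd, since an odd derivation kills $z^2$. ∎

### 4.3. The surface

**Theorem 4.3.** *Let $\mathbf S$ have a boundary stop. There is an exact sequence*
$$0\to\bigoplus_iH^\bullet(\mathcal C_i,F_i)\to\mathrm{HH}^\bullet(\mathcal W(\mathbf S))\to H^\bullet(R)\to0.$$
*Here $H^\bullet(R)=\langle1\rangle$ if $s_0\ge2$, and $H^\bullet(R)=\langle1,\varepsilon\rangle$ with $|\varepsilon|=1+w_0$ if $s_0=1$. In particular $\mathrm{HH}^2(\mathcal W(\mathbf S))\simeq V^+$.*

*Proof.* Iterating Lemma 3.4 computes $H^\bullet(R)$. For $s_0=1$, formula (2.1) gives
$$|\varepsilon|+1=4g+\sum_{x\ne\partial_0}(2-w_x)=2+w_0.$$

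By Lemma 3.3 it remains to lift $1$ and $\varepsilon$ to $\mathrm{HH}^\bullet$. The identity lifts. If there are at least two blocks, then $\varepsilon$ is supported on mixed sequences, because all $c_i$ vanish. It then lifts by Lemma 3.3. If there is one block, it is not of type II by our standing exclusion, and $\varepsilon$ lifts by Proposition 4.2.

In degree $2$, Proposition 4.2 gives $V_x$ for each site $x\ne\partial_0$. The group $H^2(R)$ gives $V_{\partial_0}$ and, for $G=\mathbb Z/2$, the identity. ∎

## 5. Curvature and matrix factorizations

A block of type V deforms by acquiring curvature. In [BSW] the curvature is removed by passing to a weak dual and to unbounded twisted complexes. We keep it and use matrix factorizations, in the spirit of a question raised in [BSW, §5.5].

Let $W\in q\Bbbk[q]$ have degree $2$. Give $\Bbbk[q]$ the curvature $\pm W$, with the sign for which twisted complexes have differentials squaring to $W$. Since $W$ acts on $F$ by zero, $F$ remains a functor. Consider the uncurved object
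$$K_W=e_0\Bbbk[q]\oplus e_1\Bbbk[q],\qquad d_K=\begin{pmatrix}0&W/q\\q&0\end{pmatrix},\qquad|e_1|-|e_0|=1-w.$$
We have $F(K_W)=K_W/K_Wq$. For $W=0$ this object is the weak generator of [BSW]. The next lemma is a one-variable form of a computation of Dyckerhoff [Dy], extended to odd variables.

**Lemma 5.1.** *There is a polynomial $W^\flat(z)$, with the same coefficients as $W$ up to sign, and a quasi-isomorphism $\Lambda_{W^\flat}\to\operatorname{End}(K_W)$ under which $F(K_W)$ becomes the free module.*

*Proof.* In $\operatorname{End}(K_W)\mathbin{\widehat\otimes}\Bbbk[[z]]$ we have $qz=(-1)^wzq$. The matrix units commute with $q$ and $z$, because $w(1-w)$ is even. Put $a=q+z$.

If $w$ is even, let $W^\flat(z)=-W(-z)$. If $w$ is odd, write $W=U(q^2)$ and let $W^\flat(z)=-U(-z^2)$. In the odd case $a^2=q^2+z^2$ is central and divides $W(q)+W^\flat(z)$. In both cases, therefore,
$$W(q)+W^\flat(z)=ab=ba$$
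for a homogeneous $b$ with $b|_{z=0}=W/q$. The series
$$\Psi=\begin{pmatrix}0&b\\a&0\end{pmatrix}-d_K$$
satisfies $[d_K,\Psi]+\Psi^2=W^\flat(z)$. By (a) it defines an $A_\infty$ morphism. The image of $p$ sends $e_0$ to $\pm e_1$ and $e_1$ into $e_0\Bbbk[q]$.

Let $\pi\colon K_W\to\Bbbk$ take the constant coefficient of $e_1$. It is closed. Its kernel $e_0\Bbbk[q]\oplus e_1q\Bbbk[q]$ is contracted by $e_1q\mapsto e_0$. Hence $\operatorname{End}(K_W)\to\operatorname{Hom}_{\Bbbk[q]}(K_W,\Bbbk)$ is a quasi-isomorphism. The images of $1$ and $p$ form a basis of the target, so our morphism is a quasi-isomorphism too.

Finally, apply (Y) to the cocycle $e_0\in F(K_W)$. ∎

The morphism $\Psi$ is linear in $W$, so it also exists in families.

## 6. Deformations of partially wrapped Fukaya categories

### 6.1. Anchors with boundary stops

For each site $x\ne\partial_0$, deform the corresponding pair $(\mathcal C_x,F_x)$ by $\lambda_x\in V_x$ as follows.

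- In type II take $\Lambda_{z^n+\lambda_x}$, and in type IV take $\Lambda_{\lambda_x}$.
- In type III, with $s=1$ and $w=1$, put $dp_1=\lambda_xq$ and leave $F$ unchanged.
- In type V add the curvature of Section 5, with $W=\lambda_x$.

Let $\mathcal A_\lambda$ be the gluing of these pairs. Its structure constants are affine-linear in $\lambda$. If $G=\mathbb Z/2$, the extra coordinate of $V^+$ adds a multiple of the identity to the curvature of every object.

For $\lambda\in V$, replace the object of each block of type V with $\lambda_x\ne0$ by the twisted complex $K_{\lambda_x}$. The result $\mathcal A_\lambda'$ is uncurved. It is again a gluing, with $(\operatorname{End}(K_{\lambda_x}),F(K_{\lambda_x}))$ in place of that block. We put
$$\mathcal W_\lambda=\operatorname{Perf}\mathcal A_\lambda'.$$
If $\lambda_x$ is not a monomial, which happens only for finite $G$, this definition leaves out factorizations supported away from $q=0$.

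**Theorem 6.1.** *If $\partial_0$ is an anchor, this family satisfies the assertions of Theorem 1.2. The equivalences in (2) are compatible with $F$.*

*Proof.* (1) The family deforms the pair $(\mathcal A,F)$. So on $V$ its Kodaira–Spencer map factors through $H^2(\mathcal A,F)=\bigoplus_xH^2(\mathcal C_x,F_x)$. By the proof of Proposition 4.2, it maps each $V_x$ isomorphically onto the summand for $x$. Since $V_{\partial_0}=0$, Theorem 4.3 shows that $\mathrm{KS}\colon V^+\to\mathrm{HH}^2$ is bijective. Now apply Lemma 3.1.

(2) By Lemma 3.2 we may work one block at a time. Let $\lambda_x\ne0$.

In types II, IV and V, Lemmas 4.1 and 5.1 replace the block by $\Lambda_{z^m}$ with $m=n_x(\lambda)$. For $m\ge2$ this is the block of an orbifold point of order $m$. For $m=1$ it is acyclic, so its object is zero and can be deleted.

In type III the complex of morphisms from $X_0$ to $X_1$ is acyclic. The block is therefore quasi-equivalent to two orthogonal objects with endomorphisms $\Bbbk$ and with $F(X_j)=\Bbbk$. On the other hand, for $w=1$ we have
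$$\Lambda_{z^2}=\Bbbk[p]/(p^2\mp1)\simeq\Bbbk\times\Bbbk.$$
Splitting the idempotents gives the same pair.

Since $n_x(\lambda)w_x=2$, the class $\eta$ defines a grading of $\mathbf S_\lambda$. The blocks we have obtained are those of a standard dissection of $\mathbf S_\lambda$. Hence $\mathcal W_\lambda\simeq\mathcal W(\mathbf S_\lambda)$.

(3) Lemmas 3.3 and 3.4 apply to $\mathcal A_\lambda'$. As $\partial_0$ is an anchor, $H^2(R)$ contains only multiples of the identity. So $\mathrm{HH}^2(\mathcal W_\lambda)$ is spanned by these and by the images of the groups $H^2(\mathcal C_x,F_x)$.

For a deformed block of type II, IV or V, this group has the basis $z^m$ with $m\in M_x$ and $m<n_x(\lambda)$. All these classes come from $V_x$; in type V we use Lemma 5.1 in families. For a deformed block of type III the group vanishes, since $\delta(q\partial_q)=\pm\lambda_xq\partial_{p_1}$. Undeformed blocks were treated in (1). This proves versality. If all orders are minimal, all these groups vanish. ∎

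### 6.2. Anchors without stops

Now let $\partial_0$ be an anchor without stops, so that $\mathbf S$ has no full stops. The condition $V_{\partial_0}=0$ means that
$$mw_0\ne2\quad\text{and hence}\quad mw_0\ne1\qquad\text{for all }m\ge1.\tag{6.1}$$
In particular $G\ne\mathbb Z/2$.

Add one stop to $\partial_0$ to obtain $\bar{\mathbf S}$. Then $\partial_0$ is an anchor of $\bar{\mathbf S}$, and the space $V$ is unchanged. Let $\mathcal A$, $D$ and $F$ belong to $\bar{\mathbf S}$. Let $\mathcal Q$ be the dg quotient by $D$ in the sense of [Dr], so that $\mathcal W(\mathbf S)=\operatorname{Perf}\mathcal Q$.

**Proposition 6.2.** *The natural map $\mathrm{HH}^2(\mathcal A)\to\mathrm{HH}^2(\mathcal A,\mathcal Q)\simeq\mathrm{HH}^2(\mathcal Q)$ is an isomorphism.*

*Proof.* The displayed identification holds because a dg quotient is a homological epimorphism.

The algebra $E=\operatorname{End}(D)$ is spanned by $1$ and by the path along the whole of $I$. By the Yoneda lemma and Theorem 4.3, this path represents $\varepsilon$ and has degree $d=1+w_0$. Concatenation gives a perfect pairing
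$$\operatorname{Hom}(X,D)\otimes\operatorname{Hom}(D,X)\to\Bbbk\varepsilon,$$
since both factors have bases indexed by the endpoints of $X$ on $I$. Applying the Yoneda lemma to the coefficient of $\varepsilon$ gives $\operatorname{Hom}(-,D)\simeq F^*[-d]$.

The definition of the quotient gives a triangle of $\mathcal A$-bimodules
$$L\to\mathcal A\to\mathcal Q,\qquad L=F\otimes^L_E\operatorname{Hom}(-,D).$$
The bar filtration of $L$ is increasing and exhaustive. Its subquotients are $\operatorname{Hom}_\Bbbk(F,F)[-d-mw_0]$ for $m\ge0$.

The category $\mathcal A$ is homologically smooth. Indeed, this holds on the cover by [HKK, §3], and the covering group has invertible order. Therefore $C^\bullet(\mathcal A,-)$ commutes with the colimit of the filtration. By Theorem 4.3, $\mathrm{HH}^\bullet(\mathcal A,L)$ is then a subquotient of a space with basis elements in degrees
$$1+(m+1)w_0\qquad\text{and}\qquad2+(m+2)w_0,\qquad m\ge0.\tag{6.2}$$
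By (6.1), none of these degrees is $3$. This proves surjectivity. Moreover only the second kind can have degree $2$.

For injectivity we use a second grading, with values in $\mathbb Q$. Choose a rational class $\eta'$ with winding number $2/n$ at each orbifold point of order $n$, and $0$ at each boundary component other than $\partial_0$. All constructions above are homogeneous for this grading, and (6.2) holds with $w_0'$ in place of $w_0$. By (2.1),
$$w_0'=4g-2+\sum_{x\ne\partial_0}(2-w_x')\ge0,$$
since $\bar{\mathbf S}$ is not a disc with at most one orbifold point.

So $\mathrm{HH}^2(\mathcal A,L)$ lies in rational degrees at least $2$. The basis classes $q^m$, $q\partial_{p_1}$ and $z^m$ of $\mathrm{HH}^2(\mathcal A)$ have rational degrees $0$, $1$ and $2m/n<2$. Hence $\mathrm{HH}^2(\mathcal A,L)\to\mathrm{HH}^2(\mathcal A)$ is zero. ∎

The family of Section 6.1 carries the modules $F_\lambda$, so it passes to the quotient. Over an Artin base, take the curved dg category formed by the Yoneda modules of $\mathcal A_\lambda$ and the uncurved module $F_\lambda$. Adjoin a contracting homotopy for $F_\lambda$, and pass to the opposite category. This gives a deformation of a model of $\mathcal Q$, together with a deformation of the functor $\mathcal A\to\mathcal Q$.

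For $\lambda\in V$ we define the fibre as the idempotent completion of $\operatorname{Perf}\mathcal A_\lambda'/\langle D_\lambda\rangle$, where $D_\lambda$ represents $F_\lambda$. Such an object exists because $F_\lambda$ is perfect on each block.

**Theorem 6.3.** *This family satisfies the assertions of Theorem 1.2 for $\mathbf S$.*

*Proof.* Since the quotient functor deforms, the Kodaira–Spencer classes for $\mathcal A$ and $\mathcal Q$ have the same image in $\mathrm{HH}^2(\mathcal A,\mathcal Q)$. So (1) follows from Theorem 6.1, Proposition 6.2 and Lemma 3.1.

The equivalence $\operatorname{Perf}\mathcal A_\lambda'\simeq\mathcal W(\bar{\mathbf S}_\lambda)$ respects $F$ and hence $D$. So (2) follows from (2.3).

For (3), apply Theorem 6.1(3) and Proposition 6.2 to $\bar{\mathbf S}_\lambda$. If this surface is one of the excluded discs, the fibre is zero and there is nothing to prove. ∎

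## 7. Deforming the last stop

Assume now that $\mathbf S$ has a boundary stop, and that every component with boundary stops has exactly one stop and winding number $1$. Then $\mathrm{HH}^2$ contains a class lifting $\varepsilon$, which the family of Section 6.1 does not reach.

**Theorem 7.1.**

1. *Suppose that the genus plus the number of sites with $w_x\ne2$ is at least $4$. Then the family $\mathcal A_\lambda$ extends to an algebraic semi-universal family $\mu_\lambda+t\Phi_\lambda$, with $t\in V_{\partial_0}$.*
2. *Without this hypothesis, the deformations of $\mathcal W(\mathbf S)$ are still unobstructed.*

*Proof.* (1) Each deformed block has a cochain $\varepsilon_i$, polynomial in $\lambda$, that satisfies $\delta\varepsilon_i=c_i\cdot1$ and specializes to the cochain of Proposition 4.2.

- In type I there is no parameter.
- In types II and IV take the Yoneda image of $p$.
- In type V take the cochain sending $q$ to $1$ and all higher powers to $0$.
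- In type III take $(q\mapsto1)\pm\lambda_x1_{X_1}$, with the sign that makes it a cocycle.

In types II, IV and V, the constant $c_i$ is $\pm$ the linear coefficient of the potential. It vanishes identically unless $w=2$. In types I and III it is zero. By hypothesis there are thus three blocks $i<j<k$ whose constants vanish identically.

Iterating Lemma 3.4 gives a cocycle $\varepsilon_\lambda$ of degree $2$. Each of its terms contains $\varepsilon_i$, $\varepsilon_j$ and $\varepsilon_k$. So it is supported on sequences that pass through all three blocks. By Lemma 3.3 it is the image of a Hochschild cocycle $\Phi_\lambda$ with the same support.

Insert $\Phi_\lambda$ into itself. A nonzero output of the inner copy is a morphism from a block before $j$ to a block after $j$. The sequence fed to the outer copy then misses block $j$, so the result is zero. Hence $\mu_\lambda+t\Phi_\lambda$ satisfies the $A_\infty$ relations. Since $\Phi_0$ lifts $\varepsilon$, the Kodaira–Spencer map is bijective by Theorem 4.3.

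(2) The cohomology of $R$ lies in even degrees, so $\mathrm{HH}^3(\mathcal A)=\bigoplus_iH^3(\mathcal C_i,F_i)$. Each map $\mathrm{HH}^2(\mathcal C_i)\to H^2(R_i)$ is onto by Proposition 4.2, because $\varepsilon_i$ is odd in the exceptional case there. Therefore restriction
$$\mathrm{HH}^3(\mathcal A)\longrightarrow\bigoplus_i\mathrm{HH}^3(\mathcal C_i)$$
is injective. Obstruction classes restrict to obstruction classes. So it suffices to show that each category $\mathcal C_i$ is unobstructed.

By Lemma 3.1 we need only a versal family for $\mathcal C_i$ over Artin bases. Beyond the directions already constructed, the possible classes are the identity and, if $w=-1$, a lift of $\varepsilon_i$. The identity is realized by constant curvature.

For the lift of $\varepsilon_i$ in types II, IV and V, add the differential $dz=t'$ or $dq=t'$ to the curved algebra. This odd derivation kills all even powers, so the curved dg axioms hold. In type III the lift occurs only for $G=\mathbb Z/2$. There we take $dp_1=tq$ and $dq=t'p_1$, with curvature $\pm tt'\,1_{X_1}$. ∎

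Together with Theorem 6.1, this proves Theorem 1.3. The proof of Theorem 6.1(2) did not use that $\partial_0$ is an anchor, so it identifies the tame fibres with $t=0$.

**Remark 7.2** (Pillowcases). For $G=\mathbb Z$, Theorem 7.1(1) covers every surface with a boundary stop whose generic compactification is a pillowcase. Consider the disc with one stop and three points of order $2$. Each block splits into two objects, indexed by $s_i=\pm1$. After rescaling $t$, the deformation multiplies the composition through $(s_1,s_2,s_3)$ by $1+ts_1s_2s_3$. For $t\neq\pm1$, rescaling the morphisms leaves the single invariant $\bigl(\frac{1+t}{1-t}\bigr)^4$. This is the parameter $1-\lambda$, or its inverse, of the pillowcase algebra in [BSW, §7].
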